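\documentclass[a4paper,10pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Nm}{\mathrm{N}}

\title{Equal Areas in Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for all large $n$, the vertices of a strictly convex $n$-gon can span $n^{1+1/(\log\log n)^5}$ triangles of unit area. The previous lower bound was $\Omega(n\log n)$. The polygons lie on three parabolas, and the triangles come from solutions of $a+b+c=0$ in number fields of large degree. A consequence for equal minors of totally positive matrices is also given.
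\end{abstract}

\section{Introduction}

A finite set of points in the plane is in \emph{strictly convex position} if each of its points is a vertex of its convex hull. Let $U(n)$ be the largest number of triangles of unit area that are spanned by $n$ such points. For unrestricted point sets, the corresponding question goes back to Oppenheim \cite{BMP}. There, Erd\H{o}s and Purdy obtained $\Omega(n^2\log\log n)$ triangles from a section of the integer lattice \cite{EP}, and Raz and Sharir proved an upper bound of $O(n^{20/9})$ \cite{RS}.

Convexity rules out the lattice. Two vertices of a unit triangle confine the third to a pair of lines, so $U(n)=O(n^2)$. Dumitrescu, Sharir and T\'oth proved that $U(n)=\Omega(n\log n)$ \cite{DST}, and we know of no later improvement of their lower bound. The gap leaves open whether $U(n)$ is within logarithmic factors of linear, as the number of unit distances in a convex polygon is by F\"uredi's theorem \cite{Furedi}.

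We show that it is not. For all large $n$,
\[
U(n)\ge n^{1+1/(\log\log n)^5}.
\]
In particular, $U(n)/n$ eventually exceeds $\exp((\log n)^{1-\varepsilon})$, for every $\varepsilon>0$. We do not determine the order of $U(n)$, and our bound falls short of $n^{1+c}$ for a fixed $c>0$.

The main new ingredient is geometric. For three suitable translates of a parabola, the condition of having a given area is a singular cubic equation. It therefore has a rational parametrization, and part of it can be realized in convex position.

The rest of the proof draws on earlier ideas. Copying a configuration under a one-parameter group of symmetries is a familiar device for repeated distances \cite{SV}. The parameters are found by the pigeonhole argument that Konyagin and Soundararajan \cite{KS} gave over the rationals, improving on Erd\H{o}s, Stewart and Tijdeman \cite{EST}; we carry it out in multiquadratic fields. The use of boxes in fields of growing degree follows the recent work on unit distances \cite{OpenAI, Remarks} and on sums and products \cite{BSSZ}.

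In section 2 we fix notation and collect the standard facts about number fields that we need.

In section 3 we construct the polygons. This reduces the problem to finding many numbers $t$ for which $t$, $1/t$ and $1/(1+t)$ all lie in one set with a small sumset.

In section 4 we find such numbers.

Finally, in section 5, we combine the two constructions and restate the result for totally positive matrices.

\section{Definitions and known results}

All logarithms are natural. Let $x_1<x_2<x_3$, and put $X=x_2-x_1$ and $Y=x_3-x_2$. For real $c_1,c_2,c_3$, linearity in the last row gives
\begin{equation}\label{det}
\det\begin{pmatrix}
1&1&1\\ x_1&x_2&x_3\\ x_1^2+c_1&x_2^2+c_2&x_3^2+c_3
\end{pmatrix}
=XY(X+Y)+(c_1-c_2)Y+(c_3-c_2)X .
\end{equation}
The absolute value of this determinant is twice the area of the triangle with vertices $(x_i,x_i^2+c_i)$. It does not change when the same number is added to $x_1$, $x_2$ and $x_3$.

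For a finite set $G\subset\mathbb{R}$ we write $G+G=\{g+g' : g,g'\in G\}$.

Let $F$ be a totally real number field of degree $d$ and discriminant $\Delta$. The letter $\sigma$ ranges over the $d$ embeddings of $F$ in $\mathbb{R}$. An \emph{ideal} is a nonzero ideal of the ring of integers of $F$, and $\Nm\fa$ is the norm of $\fa$. The embeddings map $\fa$ onto a lattice of covolume $\sqrt{\Delta}\,\Nm\fa$ in $\mathbb{R}^d$. Hence Minkowski's theorem gives the following (see \cite[Chapter I]{Neukirch}).

\begin{lemma}\label{minkowski}
Every ideal $\fa$ contains an element $\alpha\ne0$ with $|\sigma\alpha|\le(\sqrt{\Delta}\,\Nm\fa)^{1/d}$ for all $\sigma$. For this element, $(\alpha)=\fa\fc$, where $\fc$ is an ideal of norm at most $\sqrt{\Delta}$.
\end{lemma}

We also need two elementary estimates.

\begin{lemma}\label{ideals}
For $Z>0$ and $\varepsilon>0$, there are at most $Z^{1+\varepsilon}(1+1/\varepsilon)^d$ ideals of norm at most $Z$.
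\end{lemma}

\begin{proof}
Their number is at most $Z^{1+\varepsilon}\zeta_F(1+\varepsilon)$. At most $d$ prime ideals lie over each rational prime, so the Euler product gives $\zeta_F(1+\varepsilon)\le\zeta(1+\varepsilon)^d\le(1+1/\varepsilon)^d$.
\end{proof}

\begin{lemma}\label{field}
Let $p_1,\ldots,p_k$ be the first $k\ge 2$ primes, and let $F=\mathbb{Q}(\sqrt{p_1},\ldots,\sqrt{p_k})$, which is totally real of degree $d=2^k$. Then $\log\Delta=O(dk\log k)$. For every prime $p>p_k$, the ideal $(p)$ is a product of $d/2$ pairwise coprime ideals of norm $p^2$.
\end{lemma}

\begin{proof}
The integers $\sqrt m$, where $m$ runs over the positive divisors of $p_1\cdots p_k$, are orthogonal for the trace form. Their discriminant is $d^d(p_1\cdots p_k)^{d/2}$, and $\Delta$ divides this number. This proves the estimate, and shows that every $p>p_k$ is unramified.

The Galois group is $(\mathbb{Z}/2\mathbb{Z})^k$, so the Frobenius element at $p$ has order $1$ or $2$. In the second case $(p)$ is a product of $d/2$ distinct primes of norm $p^2$. In the first it is a product of $d$ distinct primes of norm $p$, and we multiply them in pairs.
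\end{proof}

\section{Triangles on three parabolas}

In this section we turn sets of numbers into convex polygons. The result that we need is the following.

\begin{theorem}\label{reduction}
Let $0<\tau\le1$ and let $T$ be a nonempty finite subset of $[\tau,1.001\tau]$. Let $G$ be a finite set of real algebraic numbers that contains
\[
0,\qquad t,\qquad -\frac1t,\qquad \frac1{1+t}
\]
for every $t\in T$, and suppose that $|G+G|\le K|G|$. Then
\[
U(n)\ge\frac{|T|}{42K^2}\,n\qquad\text{for every } n\ge3|G+G|^2 .
\]
\end{theorem}

For $r>0$ put
\[
c_1=-(1+2r),\qquad c_2=0,\qquad c_3=-r(2+r),
\]
and let $P_i(x)=(x,x^2+c_i)$. For $t>0$ put
\[
\xi_1(t)=-\frac rt,\qquad \xi_2(t)=\frac{1+r}{1+t},\qquad \xi_3(t)=t+1+r .
\]
Note that $\xi_1(t)<\xi_2(t)<\xi_3(t)$.

\begin{lemma}\label{area}
For all real $s$ and all $t>0$, the triangle with vertices $P_i(s+\xi_i(t))$, $i=1,2,3$, has area $r(1+r)$. Different pairs $(s,t)$ give different triangles.
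\end{lemma}

\begin{proof}
Let $A=r/t$ and $B=(1+r)/(1+t)$. In the notation of (\ref{det}),
\[
X=A+B,\qquad Y=t(B+1),\qquad X+Y=(1+t)(A+1).
\]
Multiply the identity
\[
(A+B)(B+1)(A+1)=AB(A+B)+B(B+1)+A(A+1)+2AB
\]
by $t(1+t)$. Since $tA=r$ and $(1+t)B=1+r$, we get
\begin{align*}
XY(X+Y)&=r(1+r)X+(1+r)Y+r(X+Y)+2r(1+r)\\
&=r(2+r)X+(1+2r)Y+2r(1+r).
\end{align*}
Thus the determinant in (\ref{det}) equals $2r(1+r)$. Finally, $X$ is a strictly decreasing function of $t$, so the triangle determines $t$, and then $s$.
\end{proof}

For example, let $r=1$ and $s=0$. The values $t=1$ and $t=1/2$ give the triangles
\[
(-1,-2),\ (1,1),\ (3,6)\qquad\text{and}\qquad(-2,1),\ \left(\tfrac43,\tfrac{16}9\right),\ \left(\tfrac52,\tfrac{13}4\right),
\]
and both have area $2$.

Three entire parabolas are not in convex position. We now choose $r$ so that the arcs that we use are.

\begin{lemma}\label{convex}
Let $0<\tau\le1$ and $w=\tau/1000$, and let $r=\lambda\tau^2$ with $1.02\le\lambda\le1.05$. Put $J_i=[\xi_i(\tau)-4w,\ \xi_i(\tau)+4w]$. Then the following hold.
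\begin{enumerate}
\item[(a)] $|\xi_i(t)-\xi_i(\tau)|\le3w$ for $\tau\le t\le\tau+w$ and $i=1,2,3$.
\item[(b)] The intervals $J_i$ are disjoint. At each point of $P_1(J_1)\cup P_2(J_2)\cup P_3(J_3)$, the tangent to its parabola lies strictly below all the other points of this union. In particular, every finite subset of the union is in strictly convex position.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge\tau$ we have $|\xi_i'(t)|\le\max\{\lambda,1+r,1\}\le3$, which proves (a).

For (b), we first estimate the two gaps at $t=\tau$. The first satisfies
\[
\xi_2(\tau)-\xi_1(\tau)=1+\frac{(\lambda-1)\tau+2r}{1+\tau}\ge1+r+10w>\sqrt{1+2r}+10w .
\]
Since $5\tau^2-4\tau+1>0$, we have $(1+\tau^2)/(1+\tau)>4/5$. Also $r(2+r)\le1.05\cdot3.05\,\tau^2<(1.79\tau)^2$. Therefore
\[
\xi_3(\tau)-\xi_2(\tau)=\tau\left(1+\frac{1+\lambda\tau^2}{1+\tau}\right)>1.8\tau>\sqrt{r(2+r)}+10w .
\]
Hence, whenever $x_i\in J_i$ for $i=1,2,3$,
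\[
x_2-x_1>\sqrt{|c_2-c_1|}\qquad\text{and}\qquad x_3-x_2>\sqrt{|c_3-c_2|}.
\]
Adding and squaring gives $(x_3-x_1)^2>|c_3-c_1|$ as well.

The height of $P_j(x')$ above the tangent at $P_i(x)$ is $(x'-x)^2+c_j-c_i$. For $x\in J_i$ and $x'\in J_j$ with $i\ne j$, we have just shown that this is positive. For $i=j$ it is positive unless $x'=x$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{reduction}]
Take $r$ as in Lemma~\ref{convex}, and choose it to be transcendental. Let
\[
S=\{g+rg' : g,g'\in G\},\qquad S'=\{g+rg' : g,g'\in G+G\}.
\]
Then $|S|=|G|^2$ and $|S'|=|G+G|^2\le K^2|S|$. For $s\in S$ and $t\in T$, the numbers
\[
s+\xi_1(t),\qquad s+\xi_2(t),\qquad s+\xi_3(t)-(1+r)
\]
all lie in $S'$.

For each integer $j$ define
\[
S_j=S\cap[jw,(j+1)w),\qquad A_{ij}=\{s+\xi_i(t) : s\in S_j,\ t\in T\}.
\]
By Lemma~\ref{convex}(a),
\begin{equation}\label{window}
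A_{ij}-jw\subset[\xi_i(\tau)-3w,\ \xi_i(\tau)+4w).
\end{equation}
So, for fixed $i$, a number belongs to $A_{ij}$ for at most $7$ values of $j$. It follows that
\[
\sum_j\sum_{i=1}^3|A_{ij}|\le21|S'|\le21K^2\sum_j|S_j| .
\]
Fix $j$ such that $S_j$ is nonempty and $m=|A_{1j}|+|A_{2j}|+|A_{3j}|\le21K^2|S_j|$. Note that $m\le3|S'|\le n$.

Consider the $m$ points $P_i(x-jw)$, where $x\in A_{ij}$ and $i=1,2,3$. By (\ref{window}) they lie on the three arcs of Lemma~\ref{convex}. By Lemma~\ref{area} they span at least $|S_j||T|\ge m|T|/(21K^2)$ triangles of area $r(1+r)$.

We make $\lfloor n/m\rfloor$ copies of this set by sliding it along the parabolas, each time adding one small positive number to all the first coordinates. Generic choices give disjoint copies on the same three arcs, and the areas do not change. Add arbitrary further points of the arcs until there are $n$. These $n$ points are in strictly convex position. Since $\lfloor n/m\rfloor\ge n/(2m)$, they span at least $n|T|/(42K^2)$ triangles of area $r(1+r)$. A dilation makes this area equal to $1$.
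\end{proof}

\section{Relation to the equation $a+b+c=0$}

If $a+b+c=0$ and $t=b/a$, then $t$, $-1/t$ and $1/(1+t)$ are, up to sign, ratios of the numbers $a,b,c$. So we look for many solutions of this equation whose ratios share a denominator.

Throughout this section $k$ tends to infinity, $F\subset\mathbb{R}$ is the field of Lemma~\ref{field}, and
\[
d=2^k,\qquad H=\lceil k\log\log k\rceil,\qquad R=H^6,\qquad h=100\,dH,\qquad \ell=41\,dH .
\]
Each of $\Delta$, $(\log R)^h$, $H^d$ and $C^h$, for a fixed $C$, is $R^{o(h)}$. For $\Delta$ this follows from Lemma~\ref{field}, because $H/k\to\infty$. We prove the following.

\begin{theorem}\label{parameters}
For all large $k$ there are $\tau$, $T$ and $G$ that satisfy the hypotheses of Theorem~\ref{reduction} with $K=4^d$, such that
\[
|T|\ge R^{h/120-o(h)}\qquad\text{and}\qquad\log|G|=O(dR).
\]
\end{theorem}

Put $M=2(\sqrt{\Delta}\,R^{2h})^{1/d}$, so that $\log M=O(H\log H)$. We begin with the adaptation of the argument of \cite{KS}.

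\begin{lemma}\label{solutions}
There are an ideal $\fd$ with $\log\Nm\fd=O(dR)$, and $R^{h/120-o(h)}$ pairwise non-proportional triples $(a,b,c)$ of nonzero integers of $F$, with the following properties:
\begin{enumerate}
\item[(a)] $a+b+c=0$;
\item[(b)] all conjugates of $a$, $b$ and $c$ have absolute value at most $M$;
\item[(c)] the ratio of any two of $a,b,c$ lies in $\fd^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the product of the primes in $(R/2,R]$. By the prime number theorem, $\log Q=O(R)$, and there are at least $R/(3\log R)$ such primes. For large $k$ they all exceed $p_k$. By Lemma~\ref{field}, $(Q)$ is a product of pairwise coprime ideals, which we call \emph{blocks}, each of norm between $(R/2)^2$ and $R^2$.

Divide the blocks into two disjoint families $\mathcal A$ and $\mathcal B$, each of size between $dR/(20\log R)$ and $dR$. For $S\subset\mathcal A$, let $\fa_S$ be the product of the blocks in $S$. Since $R/H=R^{5/6}$, the inequality $\binom uv\ge(u/v)^v$ gives
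\[
\binom{|\mathcal A|}{h}\ge R^{5h/6-o(h)},\qquad \binom{|\mathcal B|}{\ell}\ge R^{5\ell/6-o(h)} .
\]

For each $h$-element set $S\subset\mathcal A$, choose $\alpha_S\in\fa_S$ by Lemma~\ref{minkowski}. Its conjugates have absolute value at most $M/2$, and $(\alpha_S)=\fa_S\fc_S$ with $\Nm\fc_S\le\sqrt\Delta$. By Lemma~\ref{ideals} with $\varepsilon=1$, there are at most $2^d\Delta=R^{o(h)}$ possibilities for $\fc_S$. Hence there is a family $\mathcal S$ of at least $R^{5h/6-o(h)}$ sets $S$ with the same $\fc_S=\fc$. The numbers $\alpha_S$, $S\in\mathcal S$, are distinct, since they generate distinct ideals.

Let $\fb$ be a product of $\ell$ distinct blocks of $\mathcal B$. Since $2\ell=0.82h$ and $0.82<5/6$, we have $\Nm\fb\le R^{2\ell}\le|\mathcal S|/2$ for large $k$. By the Cauchy--Schwarz inequality, the number of ordered pairs $S\ne S'$ in $\mathcal S$ with $\alpha_S\equiv\alpha_{S'}\pmod{\fb}$ is at least
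\[
\frac{|\mathcal S|^2}{\Nm\fb}-|\mathcal S|\ge\frac{|\mathcal S|^2}{2R^{2\ell}} .
\]
Sum over $\fb$, and keep the most frequent value $j$ of $|S\cap S'|$. There remain at least
\begin{equation}\label{count}
R^{5h/3+5\ell/6-2\ell-o(h)}
\end{equation}
choices of $(S,S',\fb)$.

For each of these choices, the nonzero integer $\alpha_S-\alpha_{S'}$ is divisible by the coprime ideals $\fa_{S\cap S'}$ and $\fb$. Write
\[
(\alpha_S-\alpha_{S'})=\fa_{S\cap S'}\,\fb\,\fu .
\]
Then
\[
\Nm\fu\le\frac{M^d}{(R/2)^{2j+2\ell}}=R^{2(h-\ell-j)+o(h)} .
\]
By Lemma~\ref{ideals} with $\varepsilon=1/H$, the number of possible ideals $\fu$ is also at most $R^{2(h-\ell-j)+o(h)}$. Both error terms are uniform in $0\le j\le h$. We fix the most frequent $\fu$. Since
\[
\frac{5h}3+\frac{5\ell}6-2h=\frac h{120},
\]
it follows from (\ref{count}) that at least $R^{h/120+2j-o(h)}$ choices remain.

To each of them assign the triple $(a,b,c)=(\alpha_S,\,-\alpha_{S'},\,\alpha_{S'}-\alpha_S)$, which satisfies (a) and (b). After division by $\fa_{S\cap S'}$, the ideals $(a)$, $(b)$ and $(c)$ become
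\begin{equation}\label{three}
\fc\,\fa_{S\setminus S'},\qquad \fc\,\fa_{S'\setminus S},\qquad \fb\,\fu .
\end{equation}
Each of these divides $\fd=Q\fc\fu$, which proves (c). Moreover, $\log\Nm\fd=d\log Q+O(h\log R)=O(dR)$.

It remains to bound the number of choices that give proportional triples. By (\ref{three}) and unique factorization of ideals, $a/b$ determines $S\setminus S'$ and $S'\setminus S$. As $\fc$ and $\fu$ are fixed, $c/b$ then determines $\fb$. Only $S\cap S'$ is left, and for it there are at most
\[
\frac{(dR)^j}{j!}\le e^dR^j
\]
possibilities. Thus at least $R^{h/120+j-o(h)}$ of the triples are pairwise non-proportional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parameters}]
In each triple of Lemma~\ref{solutions}, two of the three real numbers have the same sign. Permute the triple so that $t=b/a$ lies in $(0,1]$. The number $t$ determines the permuted triple up to proportionality, so each $t$ arises at most six times. We obtain $R^{h/120-o(h)}$ distinct numbers $t$ for which
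\begin{equation}\label{ratios}
t=\frac ba,\qquad-\frac1t=-\frac ab,\qquad\frac1{1+t}=-\frac ac
\end{equation}
all lie in $\fd^{-1}$.

Next we place these ratios in a common box. Since $a$ is a nonzero integer, $\sum_\sigma\log|\sigma a|\ge0$. With Lemma~\ref{solutions}(b) this gives
\[
\sum_\sigma\bigl|\log|\sigma a|\bigr|\le2d\log M,
\]
and the same holds for $b$ and $c$. Let $v_\sigma(t)$ be the least nonnegative integer such that the images under $\sigma$ of the three numbers in (\ref{ratios}) have absolute value at most $e^{v_\sigma(t)}$. Then
\[
\sum_\sigma v_\sigma(t)\le E,\qquad\text{where } E=\lceil d+12d\log M\rceil=O(dH\log H).
\]
The number of possible vectors $(v_\sigma(t))_\sigma$ is therefore at most
\[
\binom{E+d}{d}\le\left(\frac{e(E+d)}d\right)^d=R^{o(h)} .
\]
Also $e^{-E}\le t\le1$, and this range is covered by $O(E)=R^{o(h)}$ intervals $[\tau,1.001\tau]$ with $\tau\le1$. Hence there is a set $T$ of $R^{h/120-o(h)}$ of our numbers that lie in one such interval and have the same vector $(v_\sigma)_\sigma$. Define
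\[
G=\{g\in\fd^{-1} : |\sigma g|\le e^{v_\sigma}\text{ for all }\sigma\}.
\]
This set contains $0$ and, for each $t\in T$, the three numbers in (\ref{ratios}).

Regard $\fd^{-1}$ as a lattice in $\mathbb{R}^d$. The set $G+G$ lies in the box $\prod_\sigma[-2e^{v_\sigma},2e^{v_\sigma}]$, which is the union of $4^d$ boxes with side lengths $e^{v_\sigma}$. Two lattice points in the same small box differ by an element of $G$. Thus $|G+G|\le4^d|G|$.

Finally, the norm of a nonzero element of $\fd^{-1}$ is at least $1/\Nm\fd$ in absolute value. So a half-open cube of side $(\Nm\fd)^{-1/d}$ contains at most one lattice point, and
\[
|G|\le\prod_\sigma\left(2e^{v_\sigma}(\Nm\fd)^{1/d}+1\right)\le3^de^E\,\Nm\fd=e^{O(dR)} .\qedhere
\]
\end{proof}

\section{The number of unit-area triangles}

Our main result is the following.

\begin{theorem}\label{main}
For every sufficiently large $n$, there are $n$ points in strictly convex position in the plane that span at least $n^{1+1/(\log\log n)^5}$ triangles of unit area.
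\end{theorem}

\begin{proof}
There is a constant $C\ge1$ such that the sets of Theorem~\ref{parameters} satisfy $3|G+G|^2\le\exp(CdH^6)$ for all large $k$. Given $n$, let $k$ be the largest integer with $CdH^6\le\log n$. Then $k\to\infty$ as $n\to\infty$. Increasing a large $k$ by one multiplies $dH^6$ by at most $3$, so
\[
\log n<3CdH^6 .
\]
Also $2^k\le\log n$, so $k\le2\log\log n$.

By Theorems~\ref{reduction} and~\ref{parameters},
\[
\log\frac{U(n)}n\ge\log\frac{|T|}{42\cdot16^d}\ge\left(\frac1{120}-o(1)\right)h\log R=(5-o(1))\,dH\log H .
\]
For large $n$ this is at least $dH\log k$, and
\[
dH\log k\ge\frac{\log k}{3CH^5}\,\log n\ge\frac{k^5\log k}{96\,CH^5}\cdot\frac{\log n}{(\log\log n)^5} .
\]
Since $H=\lceil k\log\log k\rceil$, the first factor on the right tends to infinity. The theorem follows.
\end{proof}

The theorem can also be read as a statement about matrices. A matrix is \emph{totally positive} if all of its minors are positive.

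\begin{corollary}
For every sufficiently large $n$, there is a $3\textrm{-by-}n$ totally positive matrix whose first row consists of ones and which has at least $n^{1+1/(\log\log n)^5}$ equal $3\textrm{-by-}3$ minors.
\end{corollary}

\begin{proof}
Take the points constructed above, before the dilation, in order of their first coordinates. Form a column $(1,x,x^2+c)^{\mathsf T}$ from each point $(x,x^2+c)$. By Lemma~\ref{convex}(b), all $3\textrm{-by-}3$ minors are positive, and each is twice the area of the corresponding triangle.

Now slide the points along their parabolas by adding $s$ to every $x$. By (\ref{det}), these minors do not change. For $x<x'$, the $2\textrm{-by-}2$ minors are
\[
x'-x,\qquad(x'-x)(x+x')+c'-c,\qquad xx'(x'-x)+xc'-x'c .
\]
They are all positive for large $s$, and so are the entries.
\end{proof}

The factor $(\log\log n)^5$ comes only from section 4. There the discriminant of $F$ forces $H$ to grow with $k$, while $\log|T|$ has order at least $dH\log H$ and $\log|G|$ has order at most $dH^6$. It is natural to ask whether $U(n)\ge n^{1+c}$ for some fixed $c>0$. By Theorem~\ref{reduction}, this holds for infinitely many $n$ if there are admissible pairs $T,G$ with $|G|$ arbitrarily large and $|T|/K^2$ at least a fixed positive power of $|G|$.

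\end{document}
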